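\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb Z^+}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ol}{\overline}

\title[Composition series and the realization problem]{Spines, composition series of refinement monoids, and the realization problem for von Neumann regular rings}
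\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $R$ is a von Neumann regular ring, the monoid $\V(R)$ of its finitely generated projective modules is a conical refinement monoid. The realization problem asks whether every countable conical refinement monoid has this form. We realize, over any countable field, every such monoid which has an ascending, possibly transfinite, series of order-ideals in which each factor is either a dimension monoid or purely infinite simple. We also realize the direct limits of sequences of these monoids. Nothing is assumed about the way the factors are glued, so the monoids can be wild.

As a corollary, we solve the countable realization problem for semiartinian regular rings: a countable monoid is $\V(R)$ for such a ring exactly when it is a conical refinement monoid and each of its nonzero quotients has an atom. The ring is built one composition factor at a time, and an atom is attached to the ideal below it along an infinite spine on which a field of rational functions acts.
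\end{abstract}

\maketitle

\section{Introduction}

If $R$ is a von Neumann regular ring, the isomorphism classes of finitely generated projective $R$-modules form a conical refinement monoid $\V(R).$ Goodearl asked in \cite{Goodearl_problem} which monoids arise in this way. By \cite{Wehrung}, some conical refinement monoids of cardinality $\aleph_2$ do not. The {\em realization problem} is the question whether all countable ones do (see \cite{Ara_survey} for a survey).

Graph monoids were realized in \cite{Ara_Brustenga}, finitely generated conical refinement monoids in \cite{ABP}, and countable super adaptable monoids, recently, in \cite{Super}. Following \cite{AG_tame}, a refinement monoid is {\em tame} if it is a direct limit of finitely generated refinement monoids and {\em wild} otherwise. Wild monoids appear as soon as one forms extensions, and their known realizations are mostly particular constructions, such as \cite[Example 5.10]{Goodearl_book} and those of \cite{AG_wild, Chuang_Lee, Menal_Moncasi, Moncasi, Ruzicka}. Realization results for semiartinian regular rings can be found in \cite{Baccella_Spinosa}. The wild case is also sensitive to the base field: some wild monoids are not realized by a regular algebra over any uncountable field (Example \ref{example_field}).

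We approach the problem through composition series. In \cite{Vas}, Va\v s takes a Leavitt path algebra apart along a composition series of its graph monoid, and one feature of that work guides ours: the simple factors have only a few types. A sink or a cycle without exits produces $\Zp,$ a terminal path produces a dimension monoid, and an extreme cycle produces a purely infinite simple monoid. In that setting, an ideal remembers the part of the algebra above it through the long ``spines'' of its porcupine graph. Our construction has a similar feature, without a graph. Given a realization of an order-ideal, we build the spine which the next factor should leave in it and make that factor act on the spine.

To iterate such a step, one needs more from a realization than regularity. In section \ref{section_ports}, we introduce ports and walls, which let us join operators while keeping their indices at finitely many scalars under control. We use them to define good realizations, and we show that the monoids with a good realization are closed under direct limits (Proposition \ref{proposition_limits}). We show that they are closed under attaching an atom in section \ref{section_atom} and under attaching a purely infinite simple factor in section \ref{section_infinite}.

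We call the monoids obtained by these three operations {\em elementary}. By Theorem \ref{theorem_main}, the main result, every elementary monoid is realized by a regular algebra over any countable field. By Corollary \ref{corollary_series}, this applies to every countable conical refinement monoid with an ascending series whose factors have the types listed above. Corollary \ref{corollary_semiartinian} characterizes the countable monoids of semiartinian regular rings. Over countable fields, the theorem also covers the tame monoids, whose realization was proposed in \cite{ABP}. We do not solve the realization problem in full. In particular, elementary monoids are separative, so our results say nothing about non-separative ones.

Several ingredients have earlier sources. Rational functions acting up to finite rank appear in \cite[Example 5.10]{Goodearl_book} and \cite{Menal_Moncasi}. Treating the polynomials over a countable field one at a time is the idea of Chuang and Lee \cite{Chuang_Lee}, also used in \cite{AG_wild}. The computations with walls are the Schur complement calculus of linear systems theory. Section \ref{section_infinite} uses Higman's linearization trick and a theorem of Bergman.

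\section{Prerequisites}

\subsection{Refinement monoids}
All monoids are commutative and written additively. We write $x\leq y$ if $x+z=y$ for some $z,$ and $x\propto y$ if $x\leq ny$ for some positive integer $n.$ A monoid is {\em conical} if $x+y=0$ implies $x=y=0.$ It is a {\em refinement monoid} if each equation $x_1+x_2=y_1+y_2$ has a {\em refinement}, that is, a matrix $(z_{ij})$ with row sums $x_i$ and column sums $y_j.$

An {\em order-ideal} of $M$ is a submonoid $I$ such that $x\leq y\in I$ implies $x\in I.$ The quotient $M/I$ identifies $x$ and $x'$ when $x+y=x'+y'$ for some $y,y'\in I,$ and $\ol x$ denotes the class of $x.$ If $M$ is a conical refinement monoid, so are $I$ and $M/I.$

An {\em atom} is a nonzero element which is not a sum of two nonzero elements. In a conical refinement monoid, an atom generates an order-ideal isomorphic to $\Zp.$ A nonzero conical monoid is {\em purely infinite simple} if $y\leq x$ for all $y$ and all $x\neq0.$ Its nonzero elements then form a group. A countable {\em dimension monoid} is a direct limit of a sequence of monoids $(\Zp)^k.$

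A monoid is {\em separative} if $2x=x+y=2y$ implies $x=y.$ By \cite[Lemma 2.1]{AGOP}, in a separative monoid
\begin{equation}\label{equation_separative}
x+z+c=x+z+d\;\text{ and }\;z\propto x\;\;\text{ imply }\;\;x+c=x+d.
\end{equation}
By \cite[Theorem 4.5]{AGOP}, a refinement monoid $M$ with an order-ideal $I$ is separative if and only if $I$ and $M/I$ are. Dimension monoids and purely infinite simple monoids are separative.

\begin{lemma}\label{lemma_lifting}
Let $I$ be an order-ideal of a refinement monoid $M$ and let $n\geq1.$
\begin{enumerate}[\upshape(1)]
\item If $\ol x_1=\ldots=\ol x_n,$ then $x_j=w+y_j$ for some $w\in M$ and $y_j\in I.$
\item If $\ol x=\xi_1+\ldots+\xi_n,$ then $x=x_1+\ldots+x_n$ with $\ol x_j=\xi_j.$
\item If $x=w_j+b_j$ with $b_j\in I$ for $j=1,\ldots,n,$ then there are $w\in M$ and $y,t_j\in I$ such that $x=w+y,$ $w_j=w+t_j,$ and $y=b_j+t_j$ for all $j.$
\end{enumerate}
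\end{lemma}
\begin{proof}
For (1), refine an equation $x_1+y=x_2+y'$ with $y,y'\in I$ and use induction. For (2), choose lifts $x_j'$ of $\xi_j$ and refine an equation $x+y=\sum x_j'+y'$ with $y,y'\in I.$ This writes $x$ as a sum of lifts of the $\xi_j$ and an element of $I,$ which we add to the first lift.

Part (3) is clear for $n=1.$ If $w,y,t_j$ work for $j<n,$ refine $w+y=w_n+b_n$ to obtain $w=w'+z,$ $y=t_n+z',$ $w_n=w'+t_n,$ and $b_n=z+z'.$ Then replace $w,y,$ and $t_j$ for $j<n$ by $w',y+z,$ and $t_j+z.$
\end{proof}

The next lemma provides the room for all our constructions.

\begin{lemma}\label{lemma_room}
Let $M$ be a separative refinement monoid, let $w+a_i=w+b_i$ for $i=1,\ldots,k,$ and let $m\geq1.$ There are $w',\alpha_i,\beta_i,e_i\in M$ such that
\[a_i=\alpha_i+e_i,\quad b_i=\beta_i+e_i,\quad w=w'+m\sum_{i=1}^k(\alpha_i+\beta_i),\quad w'+\alpha_i=w'+\beta_i.\]
In particular, $a_i+\beta_i=b_i+\alpha_i.$
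\end{lemma}
\begin{proof}
Consider one equation $w+a=w+b.$ A refinement gives $w=w^1+a^1=w^1+b^1,$ $a=a^1+e^1,$ and $b=b^1+e^1.$ Repeat this with $w^1+a^1=w^1+b^1,$ and let $\alpha=a^{4m}$ and $\beta=b^{4m}$ be the results of $4m$ steps. Then $a=\alpha+e$ and $b=\beta+e$ for $e=\sum e^j,$ and $w+\alpha=w+\beta.$

Since $w^{j-1}=w^j+a^j=w^j+b^j,$ $\alpha\leq a^j,$ and $\beta\leq b^j,$ we have that $2m(\alpha+\beta)\leq w.$ So, $w=w'+m(\alpha+\beta)$ with $m(\alpha+\beta)\leq w'.$ By (\ref{equation_separative}), every equation $w+c=w+d$ remains true with $w'$ in place of $w.$ Hence, we can treat the $k$ equations in turn, replacing $w$ by $w'$ each time.
\end{proof}

\subsection{Regular categories}
Until section \ref{section_realization}, $K$ is a countable algebraically closed field. Categories are small, additive and $K$-linear. Functors are $K$-linear, and naturally isomorphic functors are identified. When we adjoin objects to a category, we also adjoin all finite direct sums. A category is {\em finitely presented} if it is given by finitely many generating objects, generating morphisms between their direct sums, and relations. If a functor $\J\to\A$ is understood, $\A/\J$ is the quotient of $\A$ by the morphisms which factor through objects of $\J.$

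A morphism $a$ is {\em regular} if $aba=a$ for some $b.$ By McCoy's lemma, $a$ is regular if $a-aba$ is regular for some $b.$ A category $\C$ is {\em regular} if its morphisms are regular and its idempotents split. Equivalently, each morphism is isomorphic to a direct sum of an identity and a zero morphism. We let $\V(\C)$ be the monoid of isomorphism classes of objects of $\C,$ and we often use the same letter for an object and its class.

\subsection{Universal isomorphisms}\label{subsection_Bergman}
Let $R$ be a unital $K$-algebra, let $P$ and $Q$ be nonzero finitely generated projective $R$-modules, and let $S$ be obtained from $R$ by adjoining a universal isomorphism $P\to Q.$ By Bergman's theorem \cite[Theorem 5.2]{Bergman}, $\V(R)\to\V(S)$ is the quotient map by the relation $[P]=[Q].$

A category with split idempotents is a directed union of categories of finitely generated projective modules over unital algebras, one for each object. So, if we freely adjoin to it an isomorphism of two nonzero objects, idempotents still split, and the only effect on $\V$ is to identify the two classes.

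\section{Ports, walls, and networks}\label{section_ports}

In this section, we introduce the two properties which are carried along a composition series, and we show that they pass to direct limits of monoids.

\subsection{Ports and walls}

\begin{definition}
An operator $T\in\End(x)$ has {\em ports $(c,d)$ at $\lambda\in K$} if there is an invertible morphism
\[\begin{pmatrix}T-\lambda&\gamma\\ \delta&\varepsilon\end{pmatrix}:x\oplus c\to x\oplus d.\]
The triple $(\gamma,\delta,\varepsilon)$ is a {\em border} of $T$ at $\lambda.$
\end{definition}

For example, multiplication by $t$ on the vector space $K[t]$ has ports $(K,0)$ at $0.$ Ports add under direct sums, and a scalar other than $\lambda$ has ports $(0,0)$ at $\lambda.$ An isomorphism $c\to d$ is a border of the operator on the zero object. So, a common summand can always be added to both ports. Removing one is the purpose of the next definition.

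\begin{definition}
A {\em wall} on an object $e$ is an object $W$ with morphisms $J:W\to W,$ $u:e\to W,$ and $v:W\to e.$ It is {\em closed at $\lambda$} if $J-\lambda$ is invertible and $v(J-\lambda)^{-1}u=0.$ It is {\em open at $\lambda$} if there are isomorphisms $P:e\oplus W_0\to W$ and $Q:W\to e\oplus W_0$ such that $Q(J-\lambda)P=0\oplus1,$ $Qu$ is the inclusion of $e,$ and $vP$ is the projection onto $e.$
\end{definition}

\begin{lemma}\label{lemma_walls}
Let $\Lambda\subseteq K$ have at most $m$ elements and let $\mu\in\Lambda.$ Every object $e$ has a wall with $W=e^m$ which is open at $\mu$ and closed at the other points of $\Lambda.$
\end{lemma}
\begin{proof}
It suffices to find a wall on the vector space $K$ and tensor it with $e.$ Let $W=K[t]/(t-\mu)^m,$ let $J$ be multiplication by $t,$ and let $u(1)=1.$ Let $g=\prod_{\lambda\in\Lambda-\{\mu\}}(t-\lambda)$ and let $v(h)$ be the coefficient of $(t-\mu)^{m-1}$ in $hg.$

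If $\lambda\in\Lambda-\{\mu\},$ then $g/(t-\lambda)$ is a polynomial of degree less than $m-1,$ so $v(J-\lambda)^{-1}u=0.$ The kernel of $J-\mu$ is spanned by $(t-\mu)^{m-1},$ on which $v$ takes the value $g(\mu)\neq0.$ The image of $J-\mu$ is a complement of $u(K).$ So, the wall is open at $\mu,$ with $W_0=\ker v.$
\end{proof}

Given $T\in\End(x),$ a wall on $e,$ and morphisms $\gamma:e\to x,$ $\delta:x\to e,$ and $\varepsilon:e\to e,$ we {\em join $T$ along the wall} by forming
\begin{equation}\label{equation_join}
\widetilde T=\begin{pmatrix}T&\gamma v\\ u\delta&J+u\varepsilon v\end{pmatrix}\in\End(x\oplus W).
\end{equation}

\begin{lemma}\label{lemma_join}
Assume that $e=e'\oplus e''$ and $\varepsilon=\varepsilon'\oplus\varepsilon'',$ and that the wall is the direct sum of a wall $W'$ on $e'$ open at $\lambda$ and a wall $W''$ on $e''$ closed at $\lambda.$ Let $\gamma',\delta'$ be the $e'$-components of $\gamma,\delta,$ and assume that
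\[B=\begin{pmatrix}T-\lambda&\gamma'&\gamma_0\\ \delta'&\varepsilon'&\varepsilon_1\\ \delta_0&\varepsilon_2&\varepsilon_0\end{pmatrix}:x\oplus e'\oplus c\to x\oplus e'\oplus d\]
is invertible. Then $\widetilde T$ has ports $(c,d)$ at $\lambda.$ Its border consists of $(\gamma_0,u'\varepsilon_1)^{\rm t},$ $(\delta_0,\varepsilon_2v'),$ and $\varepsilon_0,$ extended by zero on $W''.$
\end{lemma}
\begin{proof}
Consider the proposed bordered matrix, and let $R=(J''-\lambda)^{-1}.$ Since $v''Ru''=0,$ its diagonal entry $D=J''-\lambda+u''\varepsilon''v''$ has the inverse $R-Ru''\varepsilon''v''R,$ and $v''D^{-1}u''=0.$ The other entries in the row and the column of $W''$ are $u''\delta'',$ $\gamma''v'',$ and zeros. So, eliminating $W''$ leaves the remaining entries unchanged. Applying $P$ to the column and $Q$ to the row of $W'$ turns what remains into $B\oplus1_{W_0}.$
\end{proof}

\begin{corollary}\label{corollary_join}
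Let $\lambda_1,\ldots,\lambda_k$ be distinct and let $m\geq k.$ If $T\in\End(x)$ has ports $(c_i\oplus e_i,d_i\oplus e_i)$ at each $\lambda_i,$ then $x\oplus\bigoplus_ie_i^m$ carries an operator with ports $(c_i,d_i)$ at each $\lambda_i.$
\end{corollary}
\begin{proof}
Take a wall on $e_i$ which is open at $\lambda_i$ and closed at the other $\lambda_j.$ Join $T$ along the sum of these walls, using the $e_i$-components of the border at $\lambda_i$ for $\gamma,\delta,$ and the $i$-th diagonal block of $\varepsilon.$ Then apply Lemma \ref{lemma_join} at each $\lambda_i.$
\end{proof}

\subsection{Good categories}
Let $x,c_1,d_1,\ldots,c_k,d_k$ be objects and let $\lambda_1,\ldots,\lambda_k$ be distinct scalars. To adjoin a {\em block} is to freely adjoin an operator $T$ on $x,$ a border with ports $(c_i,d_i)$ at each $\lambda_i,$ and the inverses of the $k$ bordered matrices. If $x=0$ and $k=1,$ a block is a universal isomorphism. A {\em network over $\J$} is a category obtained from $\J$ by adjoining finitely many objects and then finitely many blocks. A {\em network} is a network over the zero category.

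\begin{definition}
A countable regular category $\C$ is {\em good} if the following holds.
\begin{enumerate}
\item[(P)] If $\lambda_1,\ldots,\lambda_k$ are distinct and $x+c_i=x+d_i$ in $\V(\C)$ for all $i,$ then some operator on $x$ has ports $(c_i,d_i)$ at each $\lambda_i.$
\item[(L)] Every functor from a finitely presented category to $\C$ factors through a network.
\end{enumerate}
A monoid is {\em good} if it is separative and isomorphic to $\V(\C)$ for a good category $\C.$
\end{definition}

\begin{lemma}\label{lemma_L}
If $\J$ satisfies {\rm(L)}, so does the direct limit of any sequence of networks over $\J.$
\end{lemma}
\begin{proof}
A functor from a finitely presented category $\D$ to the limit factors through one term $\A$ of the sequence. Only finitely many objects, morphisms and identities of $\J$ are needed to describe the blocks of $\A,$ to define $\D\to\A,$ and to derive the relations of $\D.$ They present a category $\D_0$ with a functor to $\J.$ Factor $\D_0\to\J$ through a network, and adjoin the new objects and blocks of $\A$ to it. The result is a network through which $\D\to\A$ factors.
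\end{proof}

\begin{proposition}\label{proposition_limits}
The direct limit $M$ of a sequence $M_0\to M_1\to\ldots$ of good monoids is good.
\end{proposition}
\begin{proof}
Separativity passes to direct limits. Let $M_n=\V(\C_n)$ with $\C_n$ good. We construct networks $\A_n$ with functors $\A_n\to\C_n$ and $\A_n\to\A_{n+1},$ starting with $\A_0=0.$ The {\em label} of an object of $\A_n$ is the class in $M_n$ of its image, and we require that $\A_n\to\A_{n+1}$ acts on labels as $M_n\to M_{n+1}$ does.

Assume that $\A_n$ is given. The images in $M_{n+1}$ of its labels satisfy the equations $x+c_i=x+d_i$ of its blocks. By (P), some functor $\A_n\to\C_{n+1}$ induces these labels. Enlarge the presentation of $\A_n$ by finitely many generators and relations which can be satisfied in $\C_{n+1},$ and use (L) to factor the extended functor through a network $\A_{n+1}.$ In this way, we can do any of the following.
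\begin{enumerate}
\item Decompose a given morphism as a direct sum of an identity and a zero morphism.
\item Add an object whose label is a given element of $M_{n+1}.$
\item Add an operator as in (P) for given objects whose labels satisfy the hypothesis of (P) in $M_{n+1}.$
\end{enumerate}
There are countably many such tasks altogether, and an equation true in $M$ is true in $M_n$ for large $n.$ So, we can arrange that every task which is meaningful in $M$ is eventually done.

The limit $\C$ of the $\A_n$ is countable, satisfies (L), and is regular by (1). Isomorphic objects of $\C$ have the same label in $M,$ since an isomorphism in $\A_n$ gives one in $\C_n.$ The resulting homomorphism $\V(\C)\to M$ is onto by (2) and injective by (3) with $x=0.$ So, (3) also gives (P).
\end{proof}

\section{Attaching an atom}\label{section_atom}

In this section, $M$ is a countable conical refinement monoid with an order-ideal $I$ such that $M/I\cong\Zp.$ We assume that $I$ is good and fix a good category $\J$ with $\V(\J)=I.$ So, $M$ is separative. The {\em rank} of $x\in M$ is $\ol x\in\Zp.$ We show that $M$ is good.

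\subsection{The spine}
A {\em request} consists of $n\geq0,$ $y\in I,$ distinct scalars $\lambda_1,\ldots,\lambda_k,$ and elements $c_i,d_i\in I$ for $i=1,\ldots,k.$ We enumerate the requests so that each occurs infinitely often. We also enumerate $K$ and the elements of $M$ of rank one, allowing repetitions.

We recursively choose $p_N\in M$ of rank one, finite sets $\Lambda_N\subseteq K,$ and $\alpha_\lambda^N,\beta_\lambda^N\in I$ for $\lambda\in\Lambda_N$ such that
\[p_N+\alpha^N_\lambda=p_N+\beta_\lambda^N\quad\text{and}\quad p_N=x_N+p_{N+1}\;\text{ with }\;x_N\in I.\]
Let $p_0$ be any element of rank one and let $\Lambda_0=\emptyset.$ We write $x_{[n,m)}$ for $x_n+\ldots+x_{m-1}.$

At stage $N,$ let $q$ be the $N$-th element of rank one. By Lemma \ref{lemma_lifting}(1), $p_N=w+y_N$ and $q=w+y'$ with $y_N,y'\in I.$ We form $\Lambda_{N+1}$ and assign an equation to each of its points as follows.
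\begin{enumerate}
\item We keep each $\lambda\in\Lambda_N,$ with the equation $w+(y_N+\alpha_\lambda^N)=w+(y_N+\beta^N_\lambda).$
\item The $N$-th request is {\em due} if $n\leq N$ and $p_n+y+c_i=p_n+y+d_i$ for all $i.$ In that case, let $y^*=y+x_{[n,N)}+y_N$ and choose $\sigma\in K$ such that no $\mu_i=\lambda_i-\sigma$ is in $\Lambda_N.$ We add each $\mu_i,$ with the equation $w+(y^*+c_i)=w+(y^*+d_i).$
\item If the $N$-th element of $K$ is still missing, we add it, with the equation $w+0=w+0.$
\end{enumerate}
Apply Lemma \ref{lemma_room} to these equations with $m=|\Lambda_{N+1}|.$ Let $p_{N+1}$ be the resulting $w'$ and let $\alpha_\lambda^{N+1},\beta_\lambda^{N+1}\in I$ be the other resulting elements. Put
\[e_\lambda^{N+1}=\alpha_\lambda^{N+1}+\beta_\lambda^{N+1},\qquad W_{N+1}=m\sum_{\lambda\in\Lambda_{N+1}}e_\lambda^{N+1},\qquad x_N=y_N+W_{N+1}.\]
For $\lambda\in\Lambda_{N+1}-\Lambda_N,$ put $\alpha_\lambda^N=\alpha_\lambda^{N+1}$ and $\beta_\lambda^N=\beta_\lambda^{N+1}.$ Then
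\begin{equation}\label{equation_slab}
y_N+\alpha_\lambda^N+\beta_\lambda^{N+1}=y_N+\beta_\lambda^N+\alpha_\lambda^{N+1}\quad\text{for all }\lambda\in\Lambda_{N+1},
\end{equation}
and, if the request is due,
\begin{equation}\label{equation_request}
y^*+c_i+\beta_{\mu_i}^{N+1}=y^*+d_i+\alpha_{\mu_i}^{N+1}\quad\text{for all }i.
\end{equation}
The sets $\Lambda_N$ exhaust $K.$ Since $q=p_{N+1}+W_{N+1}+y',$ Lemma \ref{lemma_lifting}(2) shows that every element of $M$ has the form $rp_n+y$ with $y\in I.$ The sequence $x_0,x_1,\ldots$ of objects of $\J$ is the {\em spine}.

\subsection{The extension}
By (\ref{equation_slab}) and (P), we can choose an operator $S_N$ on $y_N$ and borders with ports $(\alpha_\lambda^N\oplus\beta_\lambda^{N+1},\beta_\lambda^N\oplus\alpha_\lambda^{N+1})$ at each $\lambda\in\Lambda_{N+1}.$ By Lemma \ref{lemma_walls}, we can regard $W_{N+1}$ as a sum of walls on the objects $e_\lambda^{N+1},$ each open at its own $\lambda$ and closed at the other points of $\Lambda_{N+1}.$

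Let $\A_N$ be the network over $\J$ with one new object $X_N$ and one block, whose operator $T_N\in\End(X_N)$ has ports $(\alpha_\lambda^N,\beta_\lambda^N)$ at each $\lambda\in\Lambda_N.$ In $\A_{N+1},$ the operator $S_N\oplus T_{N+1}$ has ports $(\alpha_\lambda^N\oplus e_\lambda^{N+1},\beta_\lambda^N\oplus e_\lambda^{N+1})$ at each $\lambda\in\Lambda_{N+1}.$ Joining it along $W_{N+1}$ as in Corollary \ref{corollary_join} defines a functor $\A_N\to\A_{N+1}$ which is the identity on $\J$ and sends $X_N$ to $x_N\oplus X_{N+1}.$

Let $\C$ be the direct limit of the $\A_N.$ It is countable and satisfies (L) by Lemma \ref{lemma_L}. The category $\A_N/\J$ consists of the matrices over $K[t][(t-\lambda)^{-1}:\lambda\in\Lambda_N].$ Since $K$ is algebraically closed, $\C/\J$ consists of the matrices over $K(t).$

Each object of $\C$ is decomposed as $X_n^r\oplus y$ with $y$ in $\J$ for all large $n,$ and we give it the {\em label} $rp_n+y\in M.$ A morphism of $\C$ is {\em finite} if, for some $n,$ it is the composite of the projection $X_n^r\oplus y\to y,$ a morphism $y\to y'$ of $\J,$ and the inclusion $y'\to X_n^{r'}\oplus y'.$

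\begin{lemma}\label{lemma_finite}
The functor $\J\to\C$ is full and faithful, the morphisms which factor through $\J$ are finite, and $\C$ is regular.
\end{lemma}
\begin{proof}
Let $\J^\omega$ be the category of formal countable direct sums of objects of $\J,$ with the row-and-column-finite matrices as morphisms. In $\J^\omega,$ join $\bigoplus_{n\geq N}S_n$ along $\bigoplus_{n>N}W_n$ by formula (\ref{equation_join}), using the $e_\lambda^n$-components of the borders of the $S_n.$ This gives an operator $T^{(N)}$ on $\bigoplus_{n\geq N}x_n.$

Fix $\lambda\in\Lambda_N$ and let $e'=\bigoplus_{n>N}e^n_\lambda.$ The operator $\bigoplus_{n\geq N}S_n$ has ports $(\alpha^N_\lambda\oplus e',\beta_\lambda^N\oplus e')$ at $\lambda.$ The wall on $e'$ is open at $\lambda$ and all other walls are closed at $\lambda.$ By Lemma \ref{lemma_join}, applied in $\J^\omega,$ $T^{(N)}$ has ports $(\alpha_\lambda^N,\beta_\lambda^N)$ at $\lambda.$ By (\ref{equation_join}) and the formula for the border in Lemma \ref{lemma_join}, $T^{(N)}$ and its borders are also obtained by joining $S_N\oplus T^{(N+1)}$ along $W_{N+1}.$ So, $T_N\mapsto T^{(N)}$ defines a functor $\Pi:\C\to\J^\omega$ which is the inclusion on $\J.$ Hence, $\J\to\C$ is faithful and $\Pi$ is injective on finite morphisms.

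We claim that the finite morphisms form an ideal. By Lemma \ref{lemma_join}, the borders of $T_N$ are finite, because the ports $\alpha_\lambda^N,\beta_\lambda^N$ belong to $S_N$ only. By (\ref{equation_join}), $T_N-T_{N+1}$ is finite, and so $T_N-T_n$ is finite for all $n>N.$ Thus, composing a finite morphism with $T_N$ or a border, on either side, gives a finite morphism.

It remains to consider the inverse of a bordered matrix $B.$ If $a$ is finite, then $\Pi(B)^{-1}\Pi(a)$ is a finite matrix, so it is $\Pi(b)$ for a finite $b.$ As $Bb$ is finite and $\Pi(Bb)=\Pi(a),$ we have that $B^{-1}a=b.$ The other side is symmetric. This proves the claim. So, the morphisms which factor through $\J$ are finite and $\J\to\C$ is full.

The finite morphisms and the morphisms of $\C/\J$ are regular, so all morphisms of $\C$ are regular by McCoy's lemma. Let $Z$ be an object of the idempotent completion of $\C,$ and choose $a:X_0^r\to Z$ invertible modulo $\J.$ The kernel and the cokernel of $a$ are summands of objects of $\J,$ so they are isomorphic to objects of $\J.$ An idempotent on $X_0^r$ with image $\ker a$ is finite, so its complement is isomorphic to some $X_n^r\oplus y.$ Hence, $Z\cong X_n^r\oplus y\oplus\operatorname{coker}a$ and idempotents split in $\C.$
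\end{proof}

\begin{lemma}\label{lemma_labels}
Isomorphic objects of $\C$ have the same label.
\end{lemma}
\begin{proof}
Let $g\in\GL_r(K(t))$ with $r\geq1$ and lift $g$ to an operator on $X_n^r.$ Two lifts differ by a finite morphism and a lift is invertible modulo finite morphisms. So, for large $m,$ the restriction to $X_m^r$ does not depend on the lift and is a split monomorphism with a cokernel $c_g(n,m)\in I.$ For $n\leq n'$ and large $m,$ this restriction takes values in $X_{n'}^r.$ Hence,
\[c_g(n,m)=rx_{[n,n')}+c_g(n',m)\quad\text{and}\quad c_{gh}(n,m')=c_g(n,m)+c_h(m,m'),\]
where $m$ is large and $m'$ is large compared to $m.$ Also, $c_1(n,m)=rx_{[n,m)}.$ Say that $g$ is {\em balanced} if, for each $n,$
\[rp_m+c_g(n,m)=rp_n\quad\text{for all large }m.\]
It suffices to check this for one large $m,$ since $c_g(n,m')=c_g(n,m)+rx_{[m,m')}.$

If $h$ is balanced, then $rp_{m'}+c_{gh}(n,m')=rp_m+c_g(n,m).$ So, $gh$ is balanced if and only if $g$ is, and the balanced matrices form a group. Elementary matrices and invertible matrices over $K$ have invertible lifts for every $n,$ so they are balanced.

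Next, we show that $g=t-\lambda$ is balanced. Given $n,$ choose $n'>n$ with $\lambda\in\Lambda_{n'}$ and write $\alpha,\beta$ for $\alpha_\lambda^{n'},\beta_\lambda^{n'}.$ For large $m,$ the bordered isomorphism $X_{n'}\oplus\alpha\to X_{n'}\oplus\beta$ agrees on $X_m$ with $T_{n'}-\lambda.$ Comparing cokernels gives $x_{[n',m)}+\alpha=c_g(n',m)+\beta.$ Thus,
\[p_m+c_g(n',m)+\beta=p_{n'}+\alpha=p_{n'}+\beta.\]
Since $\beta\leq W_{n'}\leq x_{[n,n')},$ we can replace $\beta$ by $x_{[n,n')}$ on the two ends and obtain $p_m+c_g(n,m)=p_n.$ So, $\operatorname{diag}(t-\lambda,1,\ldots,1)$ is balanced for every $r.$ The matrices we considered generate $\GL_r(K(t)),$ so every $g$ is balanced.

Consider an isomorphism $X_n^r\oplus y\to X_n^{r'}\oplus y'.$ Passing to $\C/\J$ shows that $r=r'.$ If $r=0,$ then $y=y'$ in $I$ by Lemma \ref{lemma_finite}. Otherwise, the isomorphism agrees with a lift of some $g\in\GL_r(K(t))$ on $X_m^r$ for large $m.$ Comparing cokernels gives $rx_{[n,m)}+y=c_g(n,m)+y'.$ Adding $rp_m,$ we obtain $rp_n+y=rp_n+y'.$
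\end{proof}

\begin{proposition}\label{proposition_atom}
If $M$ is a countable conical refinement monoid with a good order-ideal $I$ such that $M/I\cong\Zp,$ then $M$ is good.
\end{proposition}
\begin{proof}
First, we show that if $y,c_i,d_i\in I$ and $p_n+y+c_i=p_n+y+d_i,$ then $X_n\oplus y$ carries an operator with ports $(c_i,d_i)$ at given distinct points $\lambda_1,\ldots,\lambda_k.$ This request is due at some stage $N,$ and
\[X_n\oplus y=y^*\oplus W_{N+1}\oplus X_{N+1}.\]
Write $\alpha_i,\beta_i$ for $\alpha_{\mu_i}^{N+1},\beta_{\mu_i}^{N+1}.$ By (\ref{equation_request}) and (P) for $\J,$ some operator on $y^*$ has ports $(c_i\oplus\beta_i,d_i\oplus\alpha_i)$ at each $\lambda_i.$ The operator $T_{N+1}+\sigma$ has ports $(\alpha_i,\beta_i)$ at $\lambda_i.$ As $\bigoplus_i(\alpha_i\oplus\beta_i)^k$ is a summand of $W_{N+1},$ we can apply Corollary \ref{corollary_join} to the sum of the two operators. On the rest of $W_{N+1},$ we use a scalar different from all $\lambda_i.$

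By Lemma \ref{lemma_labels}, the labels define a homomorphism $\V(\C)\to M,$ and it is onto. Assume that $X_n^r\oplus y$ and $X_n^{r'}\oplus y'$ have the same label. Then $r=r',$ and the objects are isomorphic if $r=0.$ If $r\geq1,$ then $p_n+y=p_n+y'$ by (\ref{equation_separative}). By the previous paragraph, some operator on $X_n$ has ports $(y,y')$ at $0,$ so $X_n\oplus y\cong X_n\oplus y'.$ Hence, $\V(\C)\cong M.$

To show (P), let $x+c_i=x+d_i$ and let $x$ have rank $r.$ By Lemma \ref{lemma_room} with $m=r+1,$ we can remove a common summand from $c_i$ and $d_i$ and assume that $(r+1)(c_i+d_i)\leq x.$ Then $c_i,d_i\in I.$ If $r=0,$ we use (P) for $\J.$ Otherwise, $x=rp_n+y$ with $y\in I,$ and $p_n+y+c_i=p_n+y+d_i$ by (\ref{equation_separative}). We use the first paragraph on $X_n\oplus y$ and a scalar on $X_n^{r-1}.$
\end{proof}

\section{Attaching a purely infinite simple factor}\label{section_infinite}

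In this section, $M,$ $I,$ and $\J$ are as in section \ref{section_atom}, except that $M/I$ is purely infinite simple. Again, $M$ is separative. By parts (1) and (2) of Lemma \ref{lemma_lifting}, for any $N$ and any finitely many elements of $M-I,$ there is $z\in M-I$ such that $Nz$ is below each of them.

A {\em stage} is a network $\A$ over $\J$ of the following form. Its new objects $v$ have {\em labels} in $M-I,$ and the labels are extended additively to all objects, an object of $\J$ being labeled by its class. Its blocks are universal isomorphisms $U_r:P_r\to Q_r$ between objects with the same label in $M-I.$ By section \ref{subsection_Bergman}, idempotents split in $\A$ and isomorphic objects have the same label. A {\em specialization} is a functor between stages which preserves labels and is the identity on $\J.$

The {\em base} of $\A$ is the category obtained from $\J$ by adjoining the new objects only. It is the product of $\J$ and copies of the category of finite-dimensional vector spaces, so it is regular. The {\em degree} of a morphism of $\A$ is the least $\ell$ such that it is a sum of products of base morphisms and at most $\ell$ factors $U_r^{\pm1}.$

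\begin{lemma}\label{lemma_cut}
If a morphism of a stage factors through an object of $\J,$ some specialization makes it regular.
\end{lemma}
\begin{proof}
Write $P_r=P\oplus a$ and $Q_r=Q\oplus b,$ where $P$ and $Q$ are sums of new objects and $a,b$ are in $\J.$ Refining the equation of labels gives
\[P=w+b_1,\quad Q=w+a_1,\quad a=a_1+e,\quad b=b_1+e.\]
Refining further, we distribute $w+b_1$ among the new objects which occur in $P$ and $w+a_1$ among those which occur in $Q.$ Doing this for all $r$ gives finitely many decompositions $v=w_j+b_j,$ with $b_j\in I,$ of the label of each new object $v.$ By Lemma \ref{lemma_lifting}(3), we can write this label as $v'+y$ so that $w_j=v'+t_j$ and $y=b_j+t_j$ for all $j.$

Replace each $v$ by $v'\oplus y,$ where $v'$ is a new object and $y$ is in $\J.$ Then there are base isomorphisms $P\cong b_1\oplus P'$ and $Q\cong a_1\oplus Q',$ where $P'$ and $Q'$ have the label $w.$ Send $U_r$ to the direct sum of an isomorphism $a\oplus b_1\to b\oplus a_1$ of $\J$ and a new universal isomorphism $P'\to Q'.$

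This specialization does not raise degrees. Moreover, the composite of $U_r^{\pm1}$ with the inclusion of, or the projection onto, $a$ or $b$ acquires degree zero. So, the specialization lowers the degree of every morphism of positive degree whose domain or codomain is in $\J.$ After finitely many repetitions, both factors of the given morphism come from the base, and their product is regular.
\end{proof}

\begin{lemma}\label{lemma_absorb}
If $a$ is a morphism of a stage $\A,$ there is a specialization $\A\to\A'$ such that $a$ is regular in $\A'/\J.$
\end{lemma}
\begin{proof}
We first work in $\A/\J.$ A morphism is {\em scalar} if it comes from the base. Two morphisms are {\em associated} if they become isomorphic after identities and zero morphisms are added as direct summands. If a functor makes one of them regular, it makes the other regular too. We claim that $a$ is associated to a morphism
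\[d=(d_0,\;g_1-U_{r_1}f_1,\;\ldots,\;g_n-U_{r_n}f_n)^{\rm t}:Y\to Z\oplus Q_{r_1}\oplus\ldots\oplus Q_{r_n}\]
with $d_0,f_j,g_j$ scalar. Indeed, evaluate $a$ one factor at a time. When $U_r$ is applied to a scalar expression $f$ in the previous variables, introduce a variable $g$ in $Q_r$ and the row $g-U_rf.$ When $U_r^{-1}$ is applied to $g,$ introduce a variable $f$ in $P_r$ and the same row. The value of $a$ is then a scalar expression $d_0.$ The new rows and variables form an invertible triangular matrix, and eliminating it gives back $a.$

Choose such a $d$ with $n$ minimal. Restricting to the kernel of the scalar morphism $d_0,$ we can assume that $Z=0.$ For each $r,$ the morphisms $f_j$ with $r_j=r$ are linearly independent, and so are the $g_j.$ Otherwise, scalar row operations produce a row $g_j$ or $-U_rf_j,$ which is scalar up to an invertible factor, and we could decrease $n.$ Let $n_r$ be the number of $j$ with $r_j=r.$

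Write $Y=\bigoplus_vY_v\otimes v$ for finite-dimensional vector spaces $Y_v.$ Choose $z\in M-I$ such that $(\dim Y_v+1)z$ is below the label of $v$ for every $v.$ We define the specialization on objects by
\[v\mapsto(Y_v^*\otimes z)\oplus v',\]
where $z$ and $v'$ are new objects and $z\leq v'$ holds for their labels. The canonical elements of the spaces $Y_v\otimes Y_v^*$ give a scalar morphism $\xi:z\to Y,$ and $f\mapsto f\xi$ is injective on the scalar morphisms of $\A/\J$ with domain $Y.$ So, the $f_j\xi$ and the $g_j\xi$ with $r_j=r$ are the inclusions of the copies of $z$ in base decompositions
\[P_r=z^{n_r}\oplus P_r'\quad\text{and}\quad Q_r=z^{n_r}\oplus Q_r'.\]
Each of $P_r'$ and $Q_r'$ contains some $v',$ so their labels are above $z.$ By separativity, these labels are equal. We adjoin universal isomorphisms $U_r':P_r'\to Q_r'.$

Let $H=\bigoplus_jQ'_{r_j}.$ Since $M/I$ is purely infinite simple, $z+y=H+w$ for some $y\in I$ and $w\in M.$ Adjoin a universal isomorphism $z\oplus y\to H\oplus w,$ where $w$ is a new object or an object of $\J$ according to its label. Let $L=(L_j):z\to H$ be its corner. Modulo $\J,$ $L$ has a right inverse. We complete the specialization by
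\[U_r\mapsto\begin{pmatrix}1&0\\ (L_j)_{r_j=r}&U_r'\end{pmatrix}:z^{n_r}\oplus P_r'\to z^{n_r}\oplus Q_r'.\]

In $\A'/\J,$ write $d=(d_1,d_2)^{\rm t},$ where $d_1$ collects the components in the objects $z^{n_{r_j}}$ and $d_2$ is the component in $H.$ Then $d_1$ is scalar, $d_1\xi=0,$ and $d_2\xi=-L.$ Choose $s$ with $d_2\xi s=1$ and $h$ with $d_1hd_1=d_1.$ For $b=(h-\xi sd_2h,\;\xi s),$ we have that $db=d_1h\oplus1.$ So, $dbd=d.$
\end{proof}

\begin{proposition}\label{proposition_infinite}
If $M$ is a countable conical refinement monoid with a good order-ideal $I$ such that $M/I$ is purely infinite simple, then $M$ is good.
\end{proposition}
\begin{proof}
Any morphism $a$ of a stage can be made regular by a specialization. Indeed, Lemma \ref{lemma_absorb} provides $b$ such that $a-aba$ factors through $\J,$ and then Lemma \ref{lemma_cut} and McCoy's lemma apply. A specialization can also add an object with a given label, or an isomorphism of two objects with the same label. Starting from $\J,$ we form a sequence of specializations in which each of these countably many tasks is eventually done. Its limit $\C$ is countable and regular, $\V(\C)\cong M,$ and (L) holds by Lemma \ref{lemma_L}.

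To show (P), let $x+c_i=x+d_i$ for $i=1,\ldots,k,$ where $k\geq1.$ If $x\in I,$ Lemma \ref{lemma_room} lets us assume that $c_i,d_i\leq x,$ and we use (P) for $\J.$

If $x\notin I,$ write $x=k^2z+x'$ with $z\notin I.$ As $\ol x'\leq\ol z,$ we have that $x'=x''+y$ with $x''\leq z$ and $y\in I.$ By (\ref{equation_separative}), $y+(z+c_i)=y+(z+d_i).$ By Lemma \ref{lemma_room}, there are $y',\alpha_i,\beta_i\in I$ such that
\[y=y'+k\sum_i(\alpha_i+\beta_i),\qquad y'+\alpha_i=y'+\beta_i,\qquad z+c_i+\beta_i=z+d_i+\alpha_i.\]
By (P) for $\J,$ some operator on $y'$ has ports $(\alpha_i,\beta_i)$ at each $\lambda_i.$ Adding an isomorphism $z\oplus c_i\oplus\beta_i\to z\oplus d_i\oplus\alpha_i$ to its border, we obtain ports $(c_i\oplus e_i,d_i\oplus e_i)$ with $e_i=z\oplus\alpha_i\oplus\beta_i.$ Corollary \ref{corollary_join} gives an operator with ports $(c_i,d_i)$ on $y'\oplus\bigoplus_ie_i^k\cong y\oplus z^{k^2}.$ On $x'',$ we use a scalar different from all $\lambda_i.$
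\end{proof}

\section{Realization of monoids with composition series}\label{section_realization}

\begin{definition}
The class of {\em elementary} monoids is the smallest class of countable conical refinement monoids which contains $\{0\}$ and has the following two properties.
\begin{enumerate}
\item It is closed under direct limits of sequences.
\item It contains $M$ whenever it contains an order-ideal $I$ of $M$ such that $M/I$ is isomorphic to $\Zp$ or is purely infinite simple.
\end{enumerate}
\end{definition}

\begin{theorem}\label{theorem_main}
If $M$ is an elementary monoid and $F$ is a countable field, there is a countable von Neumann regular $F$-algebra $R$ such that $\V(R)\cong M.$ If $u\in M$ is an order-unit, $R$ can be chosen unital and such that $[R]$ corresponds to $u.$
\end{theorem}
\begin{proof}
Let $K$ be the algebraic closure of $F.$ The zero category is good. By Propositions \ref{proposition_limits}, \ref{proposition_atom}, and \ref{proposition_infinite}, every elementary monoid is good. So, $M=\V(\C)$ for a countable regular $K$-linear category $\C.$ Choose an object $E_x$ in each class $x\in M.$ The algebra $R=\bigoplus_{x,y\in M}\Hom(E_x,E_y)$ is regular, and its category of finitely generated projective modules is equivalent to $\C.$ If $u$ is an order-unit, every object is a summand of a power of $E_u,$ so the same holds for $R=\End(E_u).$
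\end{proof}

Next, we show that dimension monoids can also be attached.

\begin{lemma}\label{lemma_refinements_lift}
Let $I$ be an order-ideal of a refinement monoid $M$ such that $M/I$ is cancellative. If $x_1+x_2=y_1+y_2$ in $M,$ every refinement of this equation in $M/I$ lifts to a refinement in $M.$
\end{lemma}
\begin{proof}
We claim that if $\sum_sw_s+a=\sum_sw_s+b$ with $a,b\in I,$ then there are $\alpha_s,\beta_s\in I$ and $w_s'$ such that
\[w_s=w_s'+\alpha_s=w_s'+\beta_s\quad\text{and}\quad a+\sum_s\alpha_s=b+\sum_s\beta_s.\]
This is clear for an empty sum. Otherwise, let $w=\sum_{s>1}w_s$ and let $(z_{ij})$ refine $w_1+(w+a)=w_1+(w+b).$ By cancellation, $\ol z_{12}=\ol z_{21}.$ So, $z_{12}=z+\alpha_1$ and $z_{21}=z+\beta_1$ with $\alpha_1,\beta_1\in I.$ Let $w_1'=z_{11}+z.$ Then $w+a+\alpha_1=w+b+\beta_1,$ and the claim follows by induction.

Let a refinement in $M/I$ be given. By parts (1) and (2) of Lemma \ref{lemma_lifting}, its entries have lifts $w_{ij}$ such that $x_i=\sum_jw_{ij}+a_i$ and $y_j=\sum_iw_{ij}+b_j$ with $a_i,b_j\in I.$ Apply the claim with $a=a_1+a_2$ and $b=b_1+b_2.$ Then
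\[x_i=\sum_jw'_{ij}+\Big(a_i+\sum_j\alpha_{ij}\Big)\quad\text{and}\quad y_j=\sum_iw'_{ij}+\Big(b_j+\sum_i\beta_{ij}\Big).\]
The terms in parentheses lie in $I$ and have the same total for the $x_i$ as for the $y_j.$ Adding a refinement of that equation to $(w'_{ij})$ gives the required lift.
\end{proof}

\begin{proposition}\label{proposition_dimension}
If $M$ is a countable conical refinement monoid with an elementary order-ideal $I$ such that $M/I$ is a dimension monoid, then $M$ is elementary.
\end{proposition}
\begin{proof}
Let $M/I=\varinjlim(\Zp)^{k_n}$ with limit maps $\theta_n,$ and let
\[M_n=\{(x,\nu)\in M\times(\Zp)^{k_n}\mid\ol x=\theta_n(\nu)\}.\]
Then $M=\varinjlim M_n,$ and each $M_n$ is countable and conical. It is a refinement monoid by Lemma \ref{lemma_refinements_lift}: refine the second coordinates and lift the image of that refinement. The pairs in which $\nu$ is supported on the first $j$ coordinates, for $j=0,\ldots,k_n,$ form a chain of order-ideals from $I\times\{0\}$ to $M_n$ with all factors isomorphic to $\Zp.$ So, each $M_n$ is elementary, and so is $M.$
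\end{proof}

An {\em ascending series} of $M$ is a well-ordered strictly increasing chain of order-ideals $I_\kappa$ from $\{0\}$ to $M$ which is continuous at limit ordinals. Its {\em factors} are the monoids $I_{\kappa+1}/I_\kappa.$

\begin{corollary}\label{corollary_series}
Let $M$ be a countable conical refinement monoid with an ascending series in which each factor is a dimension monoid or is purely infinite simple. Then $M$ is elementary, so it is realized by a regular algebra over any countable field.
\end{corollary}
\begin{proof}
The series has countable length, so its term at a limit ordinal is the union of a sequence of earlier terms. The claim follows by transfinite induction, Proposition \ref{proposition_dimension}, and Theorem \ref{theorem_main}.
\end{proof}

Recall that a regular ring is {\em semiartinian} if each of its nonzero factor rings has a minimal right ideal.

\begin{corollary}\label{corollary_semiartinian}
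The following conditions are equivalent for a countable monoid $M$ and a countable field $F.$
\begin{enumerate}[\upshape(1)]
\item $M\cong\V(R)$ for a semiartinian regular ring $R.$
\item $M\cong\V(R)$ for a countable semiartinian regular $F$-algebra $R.$
\item $M$ is a conical refinement monoid and $M/I$ has an atom for every proper order-ideal $I.$
\end{enumerate}
If $M$ has an order-unit, the rings in {\rm(1)} and {\rm(2)} can be taken to be unital.
\end{corollary}
\begin{proof}
If $R$ is regular, $J\mapsto\V(J)$ is a bijection from the ideals of $R$ to the order-ideals of $\V(R),$ and $\V(R/J)\cong\V(R)/\V(J)$ (see \cite[Proposition 1.4]{AGOP}). The atoms of $\V(R/J)$ are the classes of the minimal right ideals of $R/J.$ So, $R$ is semiartinian exactly when $\V(R)$ satisfies (3). This shows (1) $\Rightarrow$ (3), and (2) $\Rightarrow$ (1) is trivial.

If (3) holds, repeatedly taking the order-ideal generated by an atom of the quotient produces an ascending series with all factors isomorphic to $\Zp.$ So, (2) holds by Corollary \ref{corollary_series} and Theorem \ref{theorem_main}.
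\end{proof}

The base of an extension can be any countable conical tame monoid, by the next corollary.

\begin{corollary}\label{corollary_tame}
Let $M$ be a countable conical refinement monoid with a tame order-ideal $I$ such that $M/I$ has a series as in Corollary \ref{corollary_series}. Then $M$ is elementary.
\end{corollary}
\begin{proof}
By the induction in Corollary \ref{corollary_series}, it suffices to show that $I$ is elementary. It is a direct limit of finitely generated conical refinement monoids (see \cite{AG_tame}). These are finitely presented by R\'edei's theorem and $I$ is countable, so the limit can be taken along a sequence. Hence, we can assume that $I$ is finitely generated.

Then $I$ has finitely many order-ideals, so it has a finite series with simple finitely generated factors. By \cite[Corollary 6.8]{Brookfield}, such a factor contains a nonzero prime $p,$ which means that $p\leq x+y$ implies $p\leq x$ or $p\leq y.$ By simplicity, $p\leq x$ for all $x\neq0.$ If $p$ is an atom, the factor is $\Zp.$ Otherwise, $2p\leq p$ and the factor is purely infinite simple.
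\end{proof}

The last example shows that the field cannot be arbitrary in Theorem \ref{theorem_main} or in Corollary \ref{corollary_semiartinian}.

\begin{example}\label{example_field}
Let $M$ be generated by $x_n,y_n,z_n,a_{n+1}$ for $n\geq0,$ subject to $x_0+y_0=x_0+z_0$ and
\[y_n=y_{n+1}+a_{n+1},\qquad z_n=z_{n+1}+a_{n+1},\qquad x_n=x_{n+1}+y_{n+1}=x_{n+1}+z_{n+1}.\]
By \cite{AG_tame, AG_wild}, $M$ is a wild conical refinement monoid which is not realized by a regular algebra over any uncountable field. The elements $a_n$ are atoms, $y_0$ and $z_0$ become atoms modulo them, and $x_0$ becomes an atom modulo all of these. So, $M$ satisfies condition (3) of Corollary \ref{corollary_semiartinian}. Its realization over countable fields, obtained in \cite{AG_wild} by a construction specific to $M,$ is a special case of that corollary.
\end{example}

\end{document}
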